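\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,microtype,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\setlist[enumerate]{itemsep=3pt,topsep=5pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Nm}{N}
\newcommand{\F}{\mathbb F}
\newcommand{\Fb}{\overline{\mathbb F}_q}
\newcommand{\A}{\mathcal A}
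\newcommand{\B}{\mathcal B}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\title{Primitive polynomials of sublinear weight over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We prove that, over every finite field, a positive proportion of all degrees $n$ admit a primitive polynomial with at most $n^{1-c}$ nonzero terms, for some $c>0$. In characteristic two the proportion can be taken arbitrarily close to $1-\log(3/2)=0.594\ldots$, so it includes more than half of all degrees. The polynomials are obtained by substituting a binomial into a polynomial with prescribed zero coefficients. In characteristic two this gives $m^{3/2+o(1)}$ terms in degree $\ell m$, whenever $\ell$ is odd and $3\le\ell\le m/(10\log m)$. For all large degrees, we lower Shparlinski's bound $n/4+o(n)$ over $\F_2$ to $0.2369n$.
\end{abstract}

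\section{Introduction and main results}
Let $q$ be a power of a prime $p$. A monic polynomial of degree $n$ over $\F_q$ is \emph{primitive} if its roots generate $\F_{q^n}^*$. Primitive polynomials exist in every degree, but their existence says nothing about how many coefficients can be zero. We show that all but a vanishing proportion of the coefficients can be zero when $n$ lies in a set of positive density.

The \emph{weight} $\wt(f)$ is the number of monomials occurring in $f$. Put
\[
 W_q(n)=\min\{\wt(f):f\in\F_q[x]\text{ is primitive of degree }n\}.
\]
The field $\F_q$ is fixed, and implied constants may depend on $q$. Logarithms without a subscript are natural.

Tables \cite{HM,Ziv} suggest that $W_q(n)$ is bounded, and it is conjectured that $W_2(n)\le5$ for all $n$; see \cite{Golomb}. The best general bound known to us is due to Shparlinski \cite{Shp}, who proved in 1987 that
\begin{equation}\label{eq:shp}
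 W_2(n)\le n/4+o(n).
\end{equation}
Pollack \cite{Pollack} and Ha \cite{Ha} constructed irreducible polynomials with coefficients prescribed in arbitrary positions; their results leave a positive proportion of the coefficients free. For large prime $n$, Zhu and Wu \cite{ZW} showed that primitive polynomials attain every admissible weight in a central interval of length proportional to $\sqrt{n\log n}$. We know of no earlier bound $o(n)$ on a set of degrees of positive density, even for irreducible polynomials.

The classical source of sparse irreducible polynomials is the power substitution $g(x)\mapsto g(x^\ell)$, which preserves weight. If $g$ has degree $m$, the result can be irreducible only when every prime factor of $\ell$ divides $q^m-1$, and it is never primitive for $\ell>1$. We substitute a binomial instead. This removes both obstructions, and the powers of a binomial are still sparse in characteristic $p$. For example, over $\F_2$,
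\[
 (x^\ell+x^2)^5=x^{5\ell}+x^{4\ell+2}+x^{\ell+8}+x^{10}.
\]
For most $j\le m$, the $j$th power has $m^{\tau+o(1)}$ terms, where
\begin{equation}\label{eq:tau}
 \tau=\frac{\log(p!)}{p\log p}.
\end{equation}
Since $p^{p/2}\le p!<p^p$, we have $1/2\le\tau<1$, with $\tau=1/2$ for $p=2$.

\begin{theorem}[Degrees of sublinear weight]\label{thm:density}
Put
\[
 \varrho_p=\begin{cases}1-\log(3/2),&p=2,\\ \log\bigl(2/(1+\tau)\bigr),&p\text{ odd}.\end{cases}
\]
For every $\eta>0$ there exists $c>0$ such that the integers $n$ satisfying
\[
 W_q(n)\le n^{1-c}
\]
have lower density at least $\varrho_p-\eta$. Here $\varrho_p>0$ for every $p$, and $\varrho_2>0.594$.
\end{theorem}

The degrees in Theorem~\ref{thm:density} are those with a divisor of suitable size.

\begin{theorem}[Composite degrees]\label{thm:composite}
Let $\varepsilon>0$, and let $m$ be sufficiently large in terms of $q$ and $\varepsilon$. If
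\begin{equation}\label{eq:range}
 \gcd(\ell,2p)=1,\qquad 3\le\ell\le\frac{m}{10\log m},
\end{equation}
then $W_q(\ell m)\le m^{1+\tau+\varepsilon}$.
\end{theorem}

These results do not prove the bounded-weight conjecture, and they do not give $W_q(n)=o(n)$ for all $n$. For the remaining degrees, which include the primes, we obtain only a linear bound, with a smaller constant than in \eqref{eq:shp}. Write
\[
 H_q(\delta)=\delta\log_q(q-1)-\delta\log_q\delta-(1-\delta)\log_q(1-\delta).
\]

\begin{theorem}[Arbitrary degrees]\label{thm:all}
Put
\[
 c_q=1-\frac1q-\sup_{0<\delta<1-1/q}\frac{1-1/q-\delta}{2-H_q(\delta)}.
\]
For every $\varepsilon>0$ and all sufficiently large $n$, each monic polynomial of degree $n$ over $\F_q$ differs from some primitive polynomial of degree $n$ in at most $(c_q+\varepsilon)n$ coefficients. In particular, $W_q(n)\le(c_q+o(1))n$. Moreover,
\[
 c_q<\frac{q-1}{2q},\qquad c_2\le\frac12-\frac1{2\log_2(2+\sqrt3)}<0.2369.
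\]
\end{theorem}

The polynomials in Theorem~\ref{thm:composite} have the form $g(R(x))$, where $R$ is a binomial of degree $\ell$ and $g$ omits every exponent $j$ for which $R^j$ has too many terms. Section~\ref{sec:characters} expresses conditions on the coefficients of $g$ through the characters of Hayes \cite{Hayes65,Hayes66}, as in \cite{Pollack,Ha}. Section~\ref{sec:binomial} parametrizes the irreducible fibres of $R$ by a twisted curve and estimates character sums on it. The twist is the standard one behind the Chebotarev theorem, whose application to factorization patterns goes back to Cohen \cite{Cohen}; sums involving a character of an extension field were studied by Katz \cite{Katz} and by Fu and Wan \cite{FW}. Section~\ref{sec:primitive} combines these estimates with a spacing argument of Bourgain \cite{Bourgain} and Ha \cite{Ha} and with Brun's pure sieve. Section~\ref{sec:all} proves Theorem~\ref{thm:all}, and Section~\ref{sec:consequences} derives Theorem~\ref{thm:density} and gives examples.

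\section{Ray class characters and coefficients}\label{sec:characters}
\subsection{Standard facts}
Let $E$ be a function field of genus $g_E$ with full constant field $\F_Q$, and let $\fm$ be an effective divisor. A \emph{ray class character modulo $\fm$} is a character $\Omega$ of finite order of the group of divisors prime to $\fm$ such that $\Omega(\dv f)=1$ whenever $f\equiv1\pmod\fm$. We call $\Omega$ \emph{degenerate} if it is trivial on the divisors of degree zero.

\begin{lemma}[Weil]\label{lem:weil}
If $\Omega$ is not degenerate, then
\[
 \Bigl|\sum_{\deg P=1,\ P\nmid\fm}\Omega(P)\Bigr|\le(2g_E-2+\deg\fm)\sqrt Q.
\]
\end{lemma}
This is a consequence of the Riemann hypothesis for the $L$-function of $\Omega$; see \cite[Chapter~9]{Rosen}.

By class field theory \cite[Chapter~VI]{Serre}, $\Omega$ corresponds to a character of the absolute Galois group of $E$. Composition with the norm from a finite separable extension corresponds to restriction. The character $\Omega$ is degenerate exactly when the Galois character is trivial on the absolute Galois group of $E\Fb$.

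If a divisor $\fa=\sum n_PP$ is prime to $\dv f$, write
\[
 f(\fa)=\prod_P\Nm_{\F_Q(P)/\F_Q}(f(P))^{n_P},
\]
where $\F_Q(P)$ is the residue field. Weil reciprocity \cite[Chapter~III]{Serre} states that $f(\dv h)=h(\dv f)$ when the two divisors have disjoint supports.

\subsection{Hayes characters}
Let $d\in\F_q[t]$ be monic, let $s\ge0$, and put $z=1/t$. Let $U_s$ be the group of elements $1+c_1z+\dots+c_sz^s$ of $\F_q[z]/(z^{s+1})$, and set
\[
 G(d,s)=(\F_q[t]/d)^*\times U_s.
\]
A monic polynomial $g$ prime to $d$ has the class
\[
 [g]=\bigl(g\bmod d,\ z^{\deg g}g(1/z)\bmod z^{s+1}\bigr)\in G(d,s).
\]
Every class contains monic polynomials of each degree at least $\deg d+s$. For a character $\lambda$ of $G(d,s)$, write $\lambda(g)=\lambda([g])$, with $\lambda(g)=0$ if $\gcd(g,d)\ne1$.

Let $E/\F_q(t)$ be finite and separable. Identify the finite places of $\F_q(t)$ with monic irreducible polynomials, and define
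\[
 \fm_E(d,s)=\Con_{E/\F_q(t)}\bigl((d)_0+(s+1)\infty\bigr),\qquad
 \lambda_E(\fa)=\lambda\bigl(\Nm_{E/\F_q(t)}\fa\bigr)
\]
for $\fa$ prime to $\fm_E(d,s)$. Here $\Con$ denotes the conorm and $(d)_0$ the divisor of zeros of $d$.

\begin{lemma}\label{lem:pullback}
The character $\lambda_E$ is a ray class character modulo $\fm_E(d,s)$. Suppose that $E$ is tamely ramified above $\infty$, and let $\fm\ge\fm_E(d,s)$. For every $u\in U_s$ there exists $f\in E^*$ which has value one at every place of $\fm$ and satisfies $\lambda_E(\dv f)=\lambda(1,u)$.
\end{lemma}
\begin{proof}
If $f$ has value one at every place of $\fm_E(d,s)$, its norm $\Nm f$ to $\F_q(t)$ is a quotient of monic polynomials of equal degree, both prime to $d$. Hence
\[
 \lambda_E(\dv f)=\lambda(\Nm f\bmod d,\ \Nm f\bmod z^{s+1}).
\]
If $f\equiv1\pmod{\fm_E(d,s)}$, both entries are one. This proves the first assertion.

In a tamely ramified extension of local fields, the norm maps principal units onto principal units. Choose a place $P$ above $\infty$ and a principal unit of $E_P$ whose norm is congruent to $u$ modulo $z^{s+1}$. By weak approximation, take $f$ sufficiently close to this unit at $P$ and sufficiently close to one at the other places of $\fm$.
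\end{proof}

\subsection{Linear forms in the coefficients}
Fix a nontrivial additive character $\psi$ of $\F_q$. For $\theta=(\theta_0,\ldots,\theta_{m-1})\in\F_q^m$ and a monic polynomial $g$ of degree $m$, put $\langle\theta,g\rangle=\sum_{j<m}\theta_j[t^j]g$.

\begin{lemma}\label{lem:expansion}
For every $\theta\in\F_q^m$ there are a monic polynomial $d$, an integer $s\ge0$, and complex numbers $c_\lambda$ indexed by the characters of $G(d,s)$, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $\deg d+s\le(m+1)/2$ and $\sum_\lambda|c_\lambda|\le q^{(m+1)/4}$. For every monic $g$ of degree $m$ prime to $d$,
\[
 \psi(\langle\theta,g\rangle)=\sum_\lambda c_\lambda\lambda(g).
\]
\item If $s\ge1$ and $\lambda$ is trivial on $U_s$, then $c_\lambda=0$.
\item If $s=0$ and $\theta\ne0$, then $D=\deg d$ satisfies $1\le D\le m/2$, and $\theta_0,\ldots,\theta_{m-1}$ are the coefficients of $t^{-1},\ldots,t^{-m}$ in a nonzero fraction $a/d$ with $\deg a<D$. Moreover, $|c_\lambda|\le8D^2q^{-D/2}$ for every $\lambda$.
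\end{enumerate}
\end{lemma}
\begin{proof}
Put $\Theta=\sum_{j<m}\theta_jt^{-j-1}$ and $h=\lfloor m/2\rfloor$, and let $\res$ denote the coefficient of $t^{-1}$. Then $\langle\theta,g\rangle=\res(\Theta g)$. Solving $h$ linear equations in $h+1$ unknowns gives coprime polynomials $a,d$, with $d$ monic, such that
\[
 \deg a<\deg d\le h,\qquad \deg(d\Theta-a)\le-h-1.
\]
Write $\Theta-a/d=\sum_{j\ge0}\beta_jt^{-j-1}$, so that $\beta_j=0$ for $j<h+\deg d$. Let $s\ge0$ be minimal such that $\beta_j=0$ for all $j<m-s$. Then $\deg d+s\le m-h$.

Define a function of modulus one on $G(d,s)$ by
\[
 \Psi\Bigl(v,1+\sum_{i=1}^sc_iz^i\Bigr)
 =\psi\bigl(\res(av/d)\bigr)\,\psi\Bigl(\beta_m+\sum_{i=1}^s\beta_{m-i}c_i\Bigr).
\]
We have $\psi(\langle\theta,g\rangle)=\Psi([g])$. Let $c_\lambda$ be the Fourier coefficients of $\Psi$. Parseval's identity gives $\sum|c_\lambda|^2=1$, and hence $\sum|c_\lambda|\le|G(d,s)|^{1/2}$. This proves (i). If $s\ge1$, then $\beta_{m-s}\ne0$, so the second factor of $\Psi$ has sum zero over $U_s$. This proves (ii).

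The first sentence of (iii) follows from the definition of $s$. For the second, put
\[
 \Gamma(b)=\sum_{v\in(\F_q[t]/d)^*}\overline{\lambda(v)}\,\psi\bigl(\res(bv/d)\bigr),
 \qquad \varphi(d)=|(\F_q[t]/d)^*|.
\]
The modulus of $\Gamma(b)$ is the same for all units $b$, and $\sum_{b\bmod d}|\Gamma(b)|^2=q^D\varphi(d)$. Thus $|c_\lambda|=|\Gamma(a)|/\varphi(d)\le q^{D/2}/\varphi(d)$. There are at most $q^i/i$ monic irreducible polynomials of degree $i$, and $1-y\ge\exp(-2y)$ for $0\le y\le1/2$. Therefore
\[
 q^{-D}\varphi(d)\ge\exp\Bigl(-2\sum_{i\le D}\frac1i\Bigr)\ge\frac1{8D^2}.\qedhere
\]
\end{proof}

\section{Irreducible fibres of a binomial}\label{sec:binomial}
In this section and the next, $m$ is sufficiently large in terms of $q$, and $\ell$ satisfies \eqref{eq:range}. Set
\begin{equation}\label{eq:R}
 R(x)=x^\ell+x^k,\qquad k=\begin{cases}1,&p\mid\ell-2,\\2,&p\nmid\ell-2.\end{cases}
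\end{equation}
Since $\ell$ is odd, $k=2$ in characteristic two. Put $Q=q^m$ and $K=\F_{Q^\ell}$, and define
\[
 \A=\{\alpha\in K:\F_Q(\alpha)=K,\ R(\alpha)\in\F_Q\}.
\]
For $\gamma\in\F_Q$, let $g_\gamma(t)=\prod_{i=0}^{m-1}(t-\gamma^{q^i})\in\F_q[t]$ be its characteristic polynomial.

\subsection{The splitting field}
\begin{lemma}\label{lem:galois}
Let $L$ be the splitting field of $R(x)-t$ over $\F_q(t)$. Then
\[
 \Gal(L\Fb/\Fb(t))=S_\ell,\qquad 2g_L-2\le\ell\cdot\ell!.
\]
The extension is tamely ramified above $\infty$. It has one finite branch point if $p=2$ and $\ell-1$ finite branch points otherwise. The inertia groups above these points are generated by transpositions.
\end{lemma}
\begin{proof}
If $p=2$, then $R'=x^{\ell-1}$, so zero is the only critical value. The polynomial $R=x^2(x^{\ell-2}+1)$ has one double root, and its other roots are simple.

Suppose $p$ is odd. If $k=1$, then $p\nmid\ell-1$. The zeros $\xi$ of $R'=\ell x^{\ell-1}+1$ are simple, and the values $R(\xi)=(1-1/\ell)\xi$ are distinct. If $k=2$, then $R'=x(\ell x^{\ell-2}+2)$ again has simple zeros. The nonzero ones give the nonzero values $(1-2/\ell)\xi^2$, which are distinct because $\ell-2$ is odd.

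Thus every critical fibre has one double root and no other multiple root, and its inertia groups are generated by transpositions. The ramification above $\infty$ is tame because $p\nmid\ell$. The inertia groups at the finite places generate a normal subgroup whose fixed field is unramified outside $\infty$ and tame there. By the Riemann--Hurwitz formula, this field is $\Fb(t)$. The Galois group is therefore transitive and generated by transpositions, so it is $S_\ell$.

There are $\ell!/2$ places of $L\Fb$ above a critical value $R(\xi)$. Each completion is isomorphic to that of $\Fb(x)$ at $\xi$, so its different exponent is the order of $R'$ at $\xi$. The finite places contribute $(\ell-1)\ell!/2$ to the degree of the different, and the infinite places contribute less than $\ell!$. This gives the genus bound.
\end{proof}

Index the roots of $R(x)-t$ as $x_i$, $i\in\mathbb Z/\ell\mathbb Z$, and put $M=LK$. By Lemma~\ref{lem:galois},
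\[
 \Gal(M/\F_Q(t))=S_\ell\times\Gal(K/\F_Q).
\]
Let $\phi$ be the automorphism with $\phi(x_i)=x_{i+1}$ and $\phi(c)=c^Q$ for $c\in K$, and let $E$ be its fixed field. Then $E$ has full constant field $\F_Q$, and $M=EK$ is a constant field extension of degree $\ell$. In particular,
\[
 [E:\F_Q(t)]=\ell!,\qquad E\Fb=L\Fb,\qquad g_E=g_L.
\]
Let $\Sigma$ be the sum of the places of $E$ above $0$, $\infty$, and the finite branch points. Its degree is at most $(\ell+1)\ell!$. A place $P$ of $E$ of degree one has a unique extension to $M$, with residue field $K$; we denote this extension by $P$ as well.

\begin{lemma}\label{lem:points}
The map $P\mapsto x_0(P)$ is a bijection from the places of $E$ of degree one outside $\Sigma$ onto $\A$. Consequently $|\A|=Q+O(m\,\ell!\sqrt Q)$.
\end{lemma}
\begin{proof}
For such a place, $t(P)\in\F_Q$, and $\phi$ induces the $Q$th power map on the residue field. Thus $x_i(P)=x_0(P)^{Q^i}$. These are the $\ell$ distinct roots of $R(x)-t(P)$, so $x_0(P)\in\A$.

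Conversely, let $\alpha\in\A$ and $\gamma=R(\alpha)$. Then $R(x)-\gamma$ is irreducible over $\F_Q$, so $\gamma$ is neither zero nor a branch point. Each place of $M$ above $t=\gamma$ orders the roots of $R(x)-\gamma$ through the residues of the $x_i$. There are at most $\ell!$ such places, and the action of $S_\ell$ shows that all $\ell!$ orderings occur. Hence every ordering belongs to exactly one place, whose residue field is $K$. The place with $x_i\mapsto\alpha^{Q^i}$ is fixed by $\phi$, so it lies above a place of $E$ of degree one. This proves bijectivity. The count follows from the Hasse--Weil bound.
\end{proof}

\subsection{Mixed character sums}
For a character $\chi$ of $K^*$ and a character $\lambda$ of $G(d,s)$, put
\[
 T(\chi,\lambda)=\sum_{\alpha\in\A}\chi(\alpha)\lambda(g_{R(\alpha)}).
\]

\begin{proposition}[Mixed character sums]\label{prop:mixed}
Fix $\chi$, $d$, and $s$, with $\deg d+s\le(m+1)/2$. Then
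\begin{equation}\label{eq:mixed}
 |T(\chi,\lambda)|\le m\,\ell!\sqrt Q
\end{equation}
for all $\lambda$, with at most two exceptions. Every exception is trivial on $U_s$. If $(d,s)=(1,0)$ and $\chi\ne1$, there is no exception.
\end{proposition}
\begin{proof}
The zeros and poles of $x_0$ lie above $0$ and $\infty$. For a divisor $\fa$ of $E$ prime to $\Sigma$, set
\[
 \chi_E(\fa)=\chi\bigl(x_0(\Con_{M/E}\fa)\bigr),
\]
where the evaluation takes place in $M$ and has its value in $K^*$. If $f\in E^*$ is a unit at every place of $\Sigma$, Weil reciprocity gives
\begin{equation}\label{eq:reciprocity}
 \chi_E(\dv f)=\chi\bigl(f(\dv x_0)\bigr).
\end{equation}
Thus $\chi_E$ is a ray class character modulo $\Sigma$, and $\chi_E\lambda_E$ is a ray class character modulo $\fm=\Sigma+\fm_E(d,s)$.

If $P$ corresponds to $\alpha\in\A$, then $\chi_E(P)=\chi(\alpha)$, and the norm of $P$ to $\F_q(t)$ is $g_{R(\alpha)}$. Hence $T(\chi,\lambda)$ is the sum of $\chi_E\lambda_E$ over the places of degree one outside $\fm$. Since
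\[
 2g_E-2+\deg\fm\le(2\ell+2+\deg d+s)\ell!\le m\,\ell!,
\]
Lemma~\ref{lem:weil} gives \eqref{eq:mixed} unless $\chi_E\lambda_E$ is degenerate. Call $\lambda$ exceptional in that case.

\smallskip\noindent\emph{Step 1: the component at infinity.}
Let $\lambda$ be exceptional and $u\in U_s$. Choose $f$ as in Lemma~\ref{lem:pullback}. By \eqref{eq:reciprocity}, $\chi_E(\dv f)=1$. Since $\dv f$ has degree zero, we obtain $\lambda(1,u)=\lambda_E(\dv f)=1$.

\smallskip\noindent\emph{Step 2: the number of exceptions.}
Let $\nu$ be a quotient of two exceptional characters, so that $\nu_E$ is degenerate. Restrict the Galois character of $\F_q(t)$ attached to $\nu$ to the absolute Galois group of $\Fb(t)$. This restriction factors through $\Gal(E\Fb/\Fb(t))=S_\ell$, so it is trivial or the sign character. It determines $\nu$ on the divisors of degree zero. These divisors map onto $G(d,s)$, so there are at most two possibilities for $\nu$.

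\smallskip\noindent\emph{Step 3: the case $(d,s)=(1,0)$.}
Suppose $\chi_E$ is degenerate. Let $P'$ be a place of $M$ above $t=0$, and let $c\in K^*$. Choose $h\in M^*$ whose residue at $P'$ has norm $c$ to $K$, and whose value is one at every other place above $\Sigma$. For $f=\prod_{j=0}^{\ell-1}\phi^j(h)\in E^*$, we have
\[
 f(\dv x_0)=\prod_{j=0}^{\ell-1}h(\dv x_{-j})^{Q^j}=c^{\,w},\qquad
 w=\sum_{j=0}^{\ell-1}Q^jv_{P'}(x_{-j}).
\]
Equation~\eqref{eq:reciprocity} therefore gives $\chi^w=1$.

The ramification index of $P'$ over $t=0$ is $k$, and $x_i^k(1+x_i^{\ell-k})=t$. Thus exactly $k$ of the roots vanish at $P'$, each to order one. By the action of $S_\ell$, every set of $k$ roots occurs for some $P'$. If $k=1$, we may take $w=1$, so $\chi=1$. If $k=2$, we may take $w=1+Q$, $1+Q^2$, and $Q+Q^2$, so $\chi^2=1$. This forces $\chi=1$ when $p=2$.

It remains to exclude the quadratic character for odd $p$. It equals $\chi_2\circ\Nm_{K/\F_Q}$, where $\chi_2$ is the quadratic character of $\F_Q^*$. Since $\prod_ix_i=t$, we have $\chi_E(\fa)=\chi_2(t(\fa))$. This is the character of $E(\sqrt t)/E$, so degeneracy implies $\sqrt t\in L\Fb$. The only quadratic subextension of $L\Fb/\Fb(t)$ is the fixed field of $A_\ell$, which is ramified at all $\ell-1\ge2$ finite branch points. It cannot equal $\Fb(\sqrt t)$.
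\end{proof}

\section{Primitive compositions}\label{sec:primitive}
\subsection{Prescribed zero coefficients}
\begin{definition}\label{def:thin}
A set $I\subseteq\{0,\ldots,m-1\}$ is \emph{thin} if all of its elements are at least $\sqrt m$ and
\[
 |I\cap[0,b)|\le b/20\qquad(1\le b\le m).
\]
For such a set, put $\B_I=\{\alpha\in\A:[t^j]g_{R(\alpha)}=0\text{ for all }j\in I\}$.
\end{definition}

\begin{proposition}[Equidistribution]\label{prop:equi}
Let $I$ be thin and put $Y=q^{m-|I|}$. Uniformly in $I$, $\ell$, and the character $\chi$ of $K^*$,
\[
 \sum_{\alpha\in\B_I}\chi(\alpha)=Y\bigl(\mathbf 1_{\chi=1}+O(q^{-\sqrt m/3})\bigr).
\]
\end{proposition}
\begin{proof}
By orthogonality,
\begin{equation}\label{eq:orthogonality}
 \sum_{\alpha\in\B_I}\chi(\alpha)=q^{-|I|}\sum_\theta S(\theta),\qquad
 S(\theta)=\sum_{\alpha\in\A}\chi(\alpha)\psi(\langle\theta,g_{R(\alpha)}\rangle),
\end{equation}
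where $\theta$ runs through the $q^{|I|}$ vectors supported on $I$. Condition~\eqref{eq:range} gives $\ell!\le\exp(m/10)\le q^{0.145m}$, and hence
\[
 q^{(m+1)/4}\,m\,\ell!\sqrt Q=O(q^{0.9m}).
\]
Lemma~\ref{lem:points} and the last assertion of Proposition~\ref{prop:mixed} show that
\[
 S(0)=Q\,\mathbf 1_{\chi=1}+O(q^{0.9m}),\qquad |\A|=O(Q).
\]

For each $\theta\ne0$, fix $d$, $s$, and the $c_\lambda$ as in Lemma~\ref{lem:expansion}. The polynomial $g_{R(\alpha)}$ is prime to $d$ unless $d(R(\alpha))=0$, which holds for at most $\ell m$ elements $\alpha$. Thus
\[
 S(\theta)=\sum_\lambda c_\lambda T(\chi,\lambda)+O(\ell m).
\]
The characters satisfying \eqref{eq:mixed} contribute $O(q^{0.9m})$. If $s\ge1$, the exceptions have $c_\lambda=0$. If $s=0$, there are at most two exceptions, and we use $|T(\chi,\lambda)|\le|\A|$. With $D=\deg d$, this gives
\begin{equation}\label{eq:S}
 S(\theta)=O(q^{0.9m})+\mathbf 1_{s=0}\cdot O(QD^2q^{-D/2}).
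\end{equation}

We count the nonzero $\theta$ supported on $I$ with $s=0$ and a given $D$. Each comes from a nonzero proper fraction $a/d$ with $\deg d=D\le m/2$. Since $\deg(a/d)\ge-D$, one of $\theta_0,\ldots,\theta_{D-1}$ is nonzero, so $D>\sqrt m$. The difference of two distinct such fractions has degree at least $-2D$. Hence $\theta$ is determined by $\theta_0,\ldots,\theta_{2D-1}$, and the number of these vectors is at most
\[
 q^{|I\cap[0,2D)|}\le q^{D/10}.
\]
By \eqref{eq:S}, the total error in \eqref{eq:orthogonality} is therefore
\[
 O\Bigl(q^{0.9m}+Y\sum_{D>\sqrt m}D^2q^{-2D/5}\Bigr).
\]
Since $Y\ge q^{0.95m}$, this is $O(Yq^{-\sqrt m/3})$.
\end{proof}

\begin{proposition}[Primitive compositions]\label{prop:primitive}
For every thin set $I$, there is a monic polynomial $g\in\F_q[t]$ of degree $m$ such that $[t^j]g=0$ for all $j\in I$ and $g(R(x))$ is primitive.
\end{proposition}
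\begin{proof}
Put $N=|K^*|=q^{\ell m}-1$ and $Z=m^3$, and let $\omega(\cdot)$ count distinct prime factors. For large $m$ we have $\omega(N)+1\le Z$. Comparing the $i$th prime factor $r$ of $N$ with $i+1$ gives
\[
 \prod_{r\mid N}\Bigl(1-\frac1r\Bigr)\ge\frac1Z,\qquad \sum_{r\mid N}\frac1r\le\log Z.
\]
For $e\mid N$, average Proposition~\ref{prop:equi} over the characters with $\chi^e=1$. It follows that $\B_I$ contains $Y/e+O(Yq^{-\sqrt m/3})$ elements which are $e$th powers in $K^*$.

An element generates $K^*$ exactly when it is not an $r$th power for any prime $r\mid N$. Let $h$ be the least odd integer with $h+1\ge8\log Z$. By the Bonferroni inequalities, the number of generators in $\B_I$ is at least
\begin{equation}\label{eq:sieve}
 Y\sum_{e\mid N,\ \omega(e)\le h}\frac{\mu(e)}e-O\bigl(YZ^hq^{-\sqrt m/3}\bigr).
\end{equation}
The same inequalities, truncated at $h+1$, show that
\[
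 \sum_{e\mid N,\ \omega(e)\le h}\frac{\mu(e)}e
 \ge\prod_{r\mid N}\Bigl(1-\frac1r\Bigr)-\frac{(\log Z)^{h+1}}{(h+1)!}\ge Z^{-1}-Z^{-8}.
\]
Since $Z^h=\exp(O(\log^2m))$, the expression \eqref{eq:sieve} is positive for large $m$.

Take a generator $\alpha\in\B_I$ and put $g=g_{R(\alpha)}$. The monic polynomial $g(R(x))\in\F_q[x]$ has degree $\ell m$ and vanishes at $\alpha$. It is therefore the minimal polynomial of $\alpha$, and is primitive.
\end{proof}

\subsection{Weights of the powers of a binomial}
If $j=\sum_ij_ip^i$ with $0\le j_i<p$, then $(1+y)^j=\prod_i(1+y^{p^i})^{j_i}$ in characteristic $p$. This gives Fine's formula \cite{Fine}
\begin{equation}\label{eq:fine}
 \wt(R^j)=\prod_i(j_i+1).
\end{equation}

\begin{lemma}\label{lem:rows}
Let $\varepsilon>0$. If $m$ is sufficiently large in terms of $p$ and $\varepsilon$, then
\[
 I=\{0\le j<m:\wt(R^j)>m^{\tau+\varepsilon}\}
\]
is thin.
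\end{lemma}
\begin{proof}
Since $\wt(R^j)\le j+1$ and $\tau\ge1/2$, every element of $I$ is at least $\sqrt m$. Let $1\le b\le m$, and let $\nu\ge0$ be minimal with $p^\nu\ge b$. Choose $j$ uniformly from $[0,p^\nu)$. By \eqref{eq:fine}, $\log\wt(R^j)$ is a sum of $\nu$ independent variables, each with mean $\log(p!)/p=\tau\log p$ and variance at most $\log^2p$. Its mean is at most $\tau\log m+\log p$. Chebyshev's inequality gives
\[
 |I\cap[0,b)|\le p^\nu\,\frac{\nu\log^2p}{(\varepsilon\log m-\log p)^2}.
\]
As $p^\nu<pb$ and $\nu=O(\log m)$, the right side is at most $b/20$ for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:composite}]
Let $I$ be the set in Lemma~\ref{lem:rows}, with $\varepsilon/2$ in place of $\varepsilon$, and let $g$ be given by Proposition~\ref{prop:primitive}. The polynomial $g(R(x))$ is primitive of degree $\ell m$, and
\[
 \wt\bigl(g(R(x))\bigr)\le\wt(R^m)+\sum_{j<m,\ j\notin I}\wt(R^j)
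 \le m+1+m^{1+\tau+\varepsilon/2}\le m^{1+\tau+\varepsilon}.\qedhere
\]
\end{proof}

\section{Arbitrary degrees}\label{sec:all}
The constant $1/4$ in \eqref{eq:shp} corresponds to making almost half of the coefficients zero and leaving the others typical. Allowing a few nonzero entries in the prescribed block lets us lengthen it beyond $n/2$, because Parseval's identity then saves the square root of the number of permitted patterns.

\begin{lemma}\label{lem:line}
Let $\chi$ be a character of $\F_{q^n}^*$ and $\lambda$ a character of $G(1,s)=U_s$, not both trivial. If $f_\alpha$ denotes the characteristic polynomial of $\alpha\in\F_{q^n}$ over $\F_q$, then
\[
 \Bigl|\sum_{\alpha\in\F_{q^n}^*}\chi(\alpha)\lambda(f_\alpha)\Bigr|\le s\,q^{n/2}.
\]
\end{lemma}
\begin{proof}
Take $E=\F_{q^n}(t)$ and $\Omega(\fa)=\chi(t(\fa))\lambda_E(\fa)$. If $f$ is a unit at $0$ and $\infty$, then $t(\dv f)=f(0)/f(\infty)$. Thus $\Omega$ is a ray class character modulo $(t)_0+(s+1)\infty$. If $\lambda\ne1$, it is not degenerate by Lemma~\ref{lem:pullback}. If $\lambda=1$, it is not degenerate because $f(0)/f(\infty)$ takes every nonzero value. Apply Lemma~\ref{lem:weil}.
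\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $F$ be monic of degree $n$. Fix $0<\delta<1-1/q$ and $0<\kappa<1/(2-H_q(\delta))$, so that $\kappa<1$, and put $s=\lfloor\kappa n\rfloor$. Let $\mathcal S\subseteq U_s$ consist of the elements which differ from $[F]$ in exactly $\lfloor\delta s\rfloor$ coefficients. Stirling's formula gives
\[
 |\mathcal S|=q^{\kappa H_q(\delta)n+o(n)}.
\]
Write $\mathbf 1_{\mathcal S}=\sum_\lambda c_\lambda\lambda$. The coefficient of the trivial character is $|\mathcal S|q^{-s}$, and Parseval's identity gives $\sum_\lambda|c_\lambda|\le|\mathcal S|^{1/2}$.

With $N=q^n-1$, the indicator of the generators of $\F_{q^n}^*$ is
\[
 \frac{\varphi(N)}N\sum_{e\mid N}\frac{\mu(e)}{\varphi(e)}\sum_{\chi\text{ of order }e}\chi.
\]
By Lemma~\ref{lem:line}, the number of generators $\alpha$ with $[f_\alpha]\in\mathcal S$ is at least
\[
 \frac{\varphi(N)}N\Bigl(|\mathcal S|q^{-s}N-2^{\omega(N)}|\mathcal S|^{1/2}s\,q^{n/2}\Bigr).
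\]
Here $N/\varphi(N)\le2^{\omega(N)}=q^{o(n)}$. The inequality $\kappa(2-H_q(\delta))<1$ makes the second term exponentially smaller than the first. Thus a proportion at least $q^{-o(n)}$ of the $|\mathcal S|q^{n-s}$ monic polynomials of degree $n$ with class in $\mathcal S$ are primitive.

For a uniformly chosen polynomial in this family, the last $n-s$ coefficients are independent and uniform. By Hoeffding's inequality, only an exponentially small proportion differ from $F$ in more than $(1-1/q+\varepsilon/2)(n-s)$ of these positions. Some primitive polynomial therefore differs from $F$ in at most
\[
 \Bigl(1-\frac1q-\kappa\Bigl(1-\frac1q-\delta\Bigr)+\frac\varepsilon2\Bigr)n+O(1)
\]
coefficients. The estimates are uniform in $F$, and suitable choices of $\delta$ and $\kappa$ give the first assertion. Taking $F=x^n$ bounds $W_q(n)$.

The quotient defining $c_q$ exceeds $(q-1)/(2q)$ exactly when $(1-1/q)H_q(\delta)>2\delta$, which holds for small $\delta$. For $q=2$, take $\delta=(2-\sqrt3)/4$ and put $\rho=\log_2(2+\sqrt3)$. Then $-\log_2\delta=2+\rho$ and $-\log_2(1-\delta)=2-\rho$. Hence $2-H_2(\delta)=\rho(1-2\delta)$, and the quotient equals $1/(2\rho)>0.2631$.
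\end{proof}

\section{Consequences and examples}\label{sec:consequences}
\subsection{The density of the degrees}
We use the following consequence of Ford's theorem \cite[Theorem~1]{Ford} to keep divisors away from the ends of the permitted range.

\begin{lemma}[Ford]\label{lem:ford}
There is an absolute constant $\delta_0>0$ with the following property. If $X$ is large, $100\le y\le\sqrt X$, and $2y\le y^{1+u}\le y^2$, then the number of $n\le X$ with a divisor in $(y,y^{1+u}]$ is $O(Xu^{\delta_0})$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Put $b=1/(1+\tau)$, so that $1/2<b\le2/3$. Fix a small $\varepsilon>0$ and let $X\to\infty$. Write $n=n_0n_1$, where $n_1$ is the largest divisor of $n$ prime to $2p$. After discarding $o(X)$ integers $n\le X$, we may assume that $n>X^{1-\varepsilon}$ and $n_0\le X^\varepsilon$.

Suppose that $n=\ell m$, where
\begin{equation}\label{eq:split}
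 \gcd(\ell,2p)=1,\qquad X^{1/2+\varepsilon}\le m\le X^{b-2\varepsilon}.
\end{equation}
Then $X^{1/3}\le\ell\le X^{1/2}$, so \eqref{eq:range} holds for large $X$. Theorem~\ref{thm:composite} gives
\[
 W_q(n)\le X^{(b-2\varepsilon)(1+\tau+\varepsilon)}\le X^{1-2\varepsilon}\le n^{1-\varepsilon}.
\]
It remains to count the integers admitting a factorization \eqref{eq:split}.

\smallskip\noindent\emph{Case 1: $p$ is odd.}
If $n$ has a prime factor $r\in(X^{1/2+\varepsilon},X^{b-3\varepsilon}]$, take $m=n_0r$. No $n\le X$ has two such factors. By Mertens' theorem, the number of integers obtained is
\[
 X\log\frac{b-3\varepsilon}{1/2+\varepsilon}+o(X).
\]
The logarithm tends to $\varrho_p$ as $\varepsilon\to0$.

\smallskip\noindent\emph{Case 2: $p=2$.}
Here $b=2/3$. Mertens' theorem shows that $(\varrho_2+o(1))X$ integers $n\le X$ have no prime factor exceeding $X^{2/3}$. Discard those with a divisor in
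\[
 (X^{1/3-3\varepsilon},X^{1/3+3\varepsilon}]\cup(X^{1/2-3\varepsilon},X^{1/2+3\varepsilon}].
\]
By Lemma~\ref{lem:ford}, this removes $O(X\varepsilon^{\delta_0})$ integers.

For each remaining $n$, the odd number $n_1>X^{1-2\varepsilon}$ has a divisor $a\in(X^{1/3},X^{2/3}]$. Indeed, either one of its prime factors lies in this interval, or all are at most $X^{1/3}$ and we multiply them until the product first exceeds $X^{1/3}$. Put $\ell=\min\{a,n_1/a\}$. Then $X^{1/3-2\varepsilon}<\ell\le X^{1/2}$, and the exclusions improve this to
\[
 X^{1/3+3\varepsilon}<\ell\le X^{1/2-3\varepsilon}.
\]
Thus $m=n/\ell$ satisfies \eqref{eq:split}.

In both cases, the theorem follows with $c=\varepsilon$ once $\varepsilon$ is small enough in terms of $\eta$.
\end{proof}

\subsection{Nearly balanced factorizations}
The bound in Theorem~\ref{thm:composite} is strongest when $\ell$ is close to its upper limit.

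\begin{corollary}\label{cor:gaps}
Let $\varepsilon>0$. For all sufficiently large $X$, the interval $[X,X+\sqrt X]$ contains an integer $n$ with $W_q(n)\le n^{(1+\tau)/2+\varepsilon}$.
\end{corollary}
\begin{proof}
Choose $\ell\equiv1\pmod{2p}$ with $\ell=\sqrt X/\log X+O(1)$, and put $m=\lceil X/\ell\rceil$. Then \eqref{eq:range} holds, $X\le\ell m<X+\ell$, and $m=X^{1/2+o(1)}$. Apply Theorem~\ref{thm:composite} to $n=\ell m$.
\end{proof}

\begin{example}[Small characteristics]\label{ex:small}
The exponent in Corollary~\ref{cor:gaps} and the density in Theorem~\ref{thm:density} have the following values, rounded to three decimal places.
\begin{center}
\begin{tabular}{rccc}
\toprule
$p$ & $\tau$ & $(1+\tau)/2$ & $\varrho_p$\\
\midrule
$2$ & $0.500$ & $0.750$ & $0.595$\\
$3$ & $0.544$ & $0.772$ & $0.259$\\
$5$ & $0.595$ & $0.797$ & $0.226$\\
$7$ & $0.626$ & $0.813$ & $0.207$\\
\bottomrule
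\end{tabular}
\end{center}
For an explicit family of degrees, let $n$ run through the powers of ten. The largest power of five not exceeding $\sqrt n/\log n$ divides $n$, and it can be taken as $\ell$ when $n$ is large. Hence $W_2(n)\le n^{3/4+o(1)}$ along this family.
\end{example}

\begin{remark}[Degrees with a large prime factor]
If $n$ has a prime factor greater than $n^{1/(1+\tau)}$, that factor divides $m$ in every factorization $n=\ell m$ satisfying \eqref{eq:range}. The bound of Theorem~\ref{thm:composite} then exceeds $n$. In characteristic two these degrees have density $\log(3/2)$, so $\varrho_2$ is the largest density obtainable from that theorem. Whether $W_2(n)=o(n)$ on these degrees remains open.
\end{remark}

\end{document}
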